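# Finger selection without walls at a reactive micellar interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two water-like solutions gel on contact in a Hele-Shaw cell, the front between them can break into fingers that keep a constant width far from any sidewall. We derive this selection from a two-equation model in which the gel is a yielding membrane, thickened by diffusion and thinned by stretching. Neglecting the viscosity of the solutions, we prove for a class of flow curves, including the Bingham law, that there is exactly one steady finger at each pressure above a threshold, and none otherwise. At large flow rate the finger is unique, its speed saturates, and its tip approaches an explicit flat shape. The model also gives the onset of radial fingering and exact solutions for the edge of a narrowing finger. A formal asymptotic analysis yields wavy fingers whose wavelength varies as the 2/3 power of their width.

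## I. INTRODUCTION

A steady Saffman–Taylor finger needs a channel. Its width is a fraction of the distance between the sidewalls [1], and in an open cell fingers spread and split [2]. Fronts that solidify as they advance behave differently: chemical-garden filaments [3] and fungal hyphae [4] extend at a soft tip and leave rigid walls behind. Podgorski, Sostarecz, Zorman and Belmonte [5] found a striking example with equally viscous solutions of a surfactant and an organic salt, which form a micellar gel where they meet. A circular front became unstable whichever solution was injected. Single flat-tipped fingers then grew in open space, and were evanescent, steady or wavy according to the flow rate. The selection of their width was explained only qualitatively.

Later theory has mostly addressed the instability. One approach treats the gel as a viscous reaction product [6–8], and another as an elastic sheet whose rigidity decreases with curvature [9–11]. Related models of chemical gardens rest on membrane rupture or aging [12,13]. The closest work is that of Wagatsuma *et al.* [14], in which a precipitate accumulates on the front and is diluted by stretching. They balance these effects at the tip alone, taking its curvature to be twice the inverse width. This gives an inequality, and the width is then fixed by supposing that the pressure is minimal. To our knowledge, none of these studies constructs a complete unconfined finger or shows that the equations select one.

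Here we construct and classify such fingers, with no extremal hypothesis. We keep the idea of thinning by stretching [14], but include the stretching due to the curvature *across* the gap, which keeps even a straight front thin. The thickness then acts like the aging variable of rate-and-state friction [15]. Pressurized aging membranes are familiar in models of hyphae [4,16], and de Jong, Sterk and Broer [17] obtained steady tips in a planar toy model as the boundary between two families of orbits. Our proof uses a shooting argument of that kind. The work is analytical, and we report no experiments or simulations.

## II. THEORETICAL SETUP

The front has normal speed $V\ge0$ and in-plane curvature $\kappa$, positive where the injected region is convex. The model rests on three assumptions.

1. The front spans the gap $b$ as a rounded cap of radius $r=b/2$, so the total curvature at its nose is $H=\kappa+1/r$. The gel moves along the normal, and its area dilates at the rate $\gamma=HV$.
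2. The gel thickness $h$ grows by diffusion and decreases by dilation: $\dot h=D/h-\gamma h$. The dot follows a material point, and $D$ is an effective diffusivity.
3. The moving membrane carries a tension $h\tau(\gamma)$ and obeys Laplace's law. It stays at rest if the required tension does not exceed $h\tau(0)$.

The flow curve $\tau$ is smooth, with $\tau(0)>0$. This threshold idealizes the stress plateau of a wormlike micellar gel. We assume that the logarithmic slope $s=\gamma\tau'/\tau$ increases strictly and passes through $1/2$ at some rate $\gamma_c$. The Bingham law $\tau=\tau(0)(1+\gamma/\gamma_c)$ is an example. Both solutions have viscosity $\mu$ and obey Darcy's law with coefficient $\tilde\mu=12\mu/b^2$.

We measure length in units of $r$, time in $1/\gamma_c$, thickness in $\sqrt{D/\gamma_c}$, stress in $\tau(0)$, pressure in $\tau(0)\sqrt{D/\gamma_c}/r$, and flow rate in $br^2\gamma_c$. The pressure jump and the thickness then satisfy

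$$\Delta p=Hh\,\tau(\gamma),\qquad \dot h=\frac1h-\gamma h,\qquad \gamma=HV,\qquad H=1+\kappa. \tag{1}$$

When $h$ has its stationary value $\gamma^{-1/2}$,

$$\Delta p=G(V)+T\kappa+O(\kappa^2),\qquad G=\frac{\tau(V)}{\sqrt V},\qquad T=\left(s+\tfrac12\right)G. \tag{2}$$

Since $VG'=(s-\tfrac12)G$, the resistance $G$ decreases for $V<1$, increases for $V>1$, and diverges at both ends. A slow front is harder to push because it has had more time to gel.

## III. THEORETICAL RESULTS

### A. Radial geometry

A circle of radius $R\gg1$ is locally a straight front. Displace a straight front of speed $V$ by $\zeta\propto e^{iky+\sigma t}$, with $k>0$, and set $S=\sigma/V$. Equations (1) give

$$\frac{\delta\gamma}{\gamma}=(k^2+S)\zeta,\qquad \frac{\delta h}{h}=-\frac{1}{S+2}\frac{\delta\gamma}{\gamma},\qquad \frac{\delta\Delta p}{G}=k^2\zeta+\frac{\delta h}{h}+s\frac{\delta\gamma}{\gamma}.$$

Darcy flow on the two sides gives $\delta\Delta p=-2\tilde\mu\sigma\zeta/k$. With $M=2\tilde\mu V/G$, we obtain

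$$\Big(s+\frac Mk\Big)S^2+\Big[(1+s)k^2+\frac{2M}{k}+2s-1\Big]S+(1+2s)k^2=0. \tag{3}$$

The first and last coefficients are positive, so a mode grows exactly when the bracket is negative. The bracket is smallest at $k^3=M/(1+s)$. The front is therefore unstable if and only if

$$27(1+s)M^2<(1-2s)^3. \tag{4}$$

As $V$ goes from 0 to 1, the left side increases from zero and the right side decreases to zero. Hence (4) holds precisely below one speed $V_{\rm on}<1$. To leading order in $1/R$, the critical radius at flow rate $Q$ and the critical wavenumber are

$$R_c=\frac{Q}{2\pi V_{\rm on}},\qquad k_{\rm on}^2=\frac{1-2s}{3(1+s)}\bigg|_{V_{\rm on}}. \tag{5}$$

The onset is oscillatory, and its dimensional wavelength exceeds $\sqrt3\,\pi b$. No step of this calculation distinguishes the injected solution from the displaced one.

### B. Linear geometry – single finger growth

We now let $\tilde\mu\to0$, so that the pressure jump has a uniform value $P>0$. A *finger* is a front that translates at a speed $U>0$, has a continuous tangent and thickness, and consists of a bounded arc with $V>0$ joined to two straight walls at rest. If the walls are a distance $W$ apart, it carries the flow rate $Q=UW$.

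**Theorem.** *There is a speed $U_*>1$, depending only on the flow curve, with the following properties.*

*(a) Up to translation, there is exactly one finger for each $U<U_*$, and none for $U\ge U_*$. It is symmetric and convex. Its pressure $P(U)$ decreases continuously and strictly from $\infty$ to $P_*=G(U_*)$.*

*(b) Every flow rate $Q>0$ is carried by a finger, and every sufficiently large one by exactly one.*

*(c) The slope $P'$ at $U_*$ exists and is negative. Put $L=(2s+1)/(2s-1)$ and $\chi=1+G'/|P'|$, evaluated at $U_*$. As $Q\to\infty$,*

$$U=U_*\Big[1-\frac{2\pi^2L^2(1-1/\chi)}{W^2}+O(W^{-3})\Big],\qquad W=\frac{Q}{U_*}+O(Q^{-1}). \tag{6}$$

*For fixed $|y|/W<1/2$, the tip has the shape*

$$x=2L\ln\cos(\pi y/W)+o(1). \tag{7}$$

The depth of the tip thus grows only logarithmically with its width, and a wide finger ends in a nearly straight front.

**Proof.** *Step 1: the phase plane.* Let $\alpha$ be the angle between the normal and the direction of travel, so that $V=U\cos\alpha$. Put $\eta=h/P$ and $\Lambda=P^{-2}$. The force balance $H\eta\,\tau(HV)=1$ defines a smooth function $H(V,\eta)$, decreasing in both arguments. The function $\Gamma=VH\eta^2$ increases in both, since

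$$(1+s)\,d\ln\Gamma=d\ln V+(1+2s)\,d\ln\eta .$$

In the frame of the finger, the gel moves along the arc at speed $U\sin\alpha$. Hence $\dot\alpha=\kappa U\sin\alpha$, and

$$\dot V=-(U^2-V^2)(H-1),\qquad \eta\dot\eta=\Lambda-\Gamma. \tag{8}$$

On the curve $H=1$ we have $\Gamma=G(V)^{-2}$. The equilibria with $V<U$ are therefore the points of this curve where $G(V)=P$. The Jacobian determinant there is $(U^2-V^2)|H_\eta|(G^{-2})'/\eta$, which has the sign of $-G'$.

Where the arc meets a wall, $\alpha$ rises to $\pi/2$, so $P=Hh$ with $H\ge1$. The straight wall is at rest only if $P\le h$. The orbit must therefore end at

$$J:\ (V,\eta)=(0,1).$$

Conversely, a wall that starts at $J$ thickens and remains at rest.

At a zero of $\alpha$, the travel time $\int d\ell/(U\sin\alpha)$ diverges, $\ell$ being arclength. Continuity of $h$ then forces $\Gamma(U,\eta)=\Lambda$. This has a unique root, and the corresponding curvature $\kappa_0$ has the sign of $P-G(U)$. In the $(\alpha,\eta)$ plane this point is an equilibrium with eigenvalues $U\kappa_0$ and $-\Gamma_\eta/\eta<0$.

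*Step 2: nearly flat tips.* Near a parameter pair with $P=G(U)$, we apply the center manifold theorem [18]. It gives a locally invariant curve $\eta(\alpha)$, even in $\alpha$, with any prescribed finite smoothness in $(\alpha,U,P)$. This curve contains every orbit that stays nearby for all negative times, including the nearby equilibria.

On the curve, $\dot\eta=\eta_\alpha\dot\alpha=O(\kappa\alpha^2)$, so $h=\gamma^{-1/2}[1+O(\kappa\alpha^2)]$. Equation (2) becomes $T\kappa[1+O(|\kappa|+\alpha^2)]=P-G(U\cos\alpha)$, and so

$$\kappa=\kappa_0+a\alpha^2+O(\alpha^4+|\kappa_0|\alpha^2),\qquad a=\frac{UG'}{2T}=\frac{2s-1}{2(2s+1)}. \tag{9}$$

At the last zero of $\alpha$ on a finger, $\kappa_0\ge0$. Equality is impossible, because $d\alpha/d\ell=O(\alpha^2)$ does not let $\alpha$ leave zero in a finite length. Thus $P>G(U)$, and every zero of $\alpha$ is a simple upward crossing. There is only one such zero. The two halves of the finger are the two branches of the unstable manifold of a saddle, and are mirror images.

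If $P=G(U)$ and $U>1$, then $a>0$, and a unique orbit still leaves $\alpha=0$ toward $\alpha>0$, though its length is infinite. We call $(U,P)$ *admissible* in this case or when $P>G(U)$. The departing *tip orbit* depends continuously on admissible parameters.

*Step 3: three outcomes.* Follow the tip orbit while $H>1$, so that $V$ decreases. We claim that $\Gamma<\Lambda$. Wherever $\Gamma=\Lambda$ we have $\dot\Gamma<0$. So if $\Gamma\ge\Lambda$ at some time, then $\Gamma>\Lambda$ at all earlier times. At those times $V$, $\eta$ and hence $\Gamma$ would be decreasing, which contradicts $\Gamma\to\Lambda$ as $t\to-\infty$.

The orbit is therefore a graph with

$$-\frac{d\eta}{dV}=f\equiv\frac{\Lambda-\Gamma}{\eta\,(U^2-V^2)(H-1)}>0. \tag{10}$$

Since $H>1$ implies $\eta<1$, exactly one of the following occurs:

- the orbit *arrives* at $J$;
- it *overshoots*, reaching $V=0$ with $H>1$;
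- it *stalls*, reaching $H=1$ at some $V_a>0$, in finite or infinite time.

At a stall, $\Gamma\le\Lambda$ gives $G(V_a)\ge P\ge G(U)$, so $V_a<1$. A stalled orbit never reaches $V=0$. Indeed, the region above the graph with $V_a\le V\le U$ is forward invariant, because $\dot V\ge0$ on its edge $V=V_a$. The fingers are thus exactly the arriving orbits with $P>G(U)$, and they are convex.

Overshooting persists under small changes of the parameters, by transversality. So does stalling in finite time, since then $\dot V=0$ and $\dot\eta>0$. An orbit that stalls in infinite time converges monotonically to an equilibrium with $G'<0$. The determinant there is positive, so the equilibrium is a stable node and also captures nearby orbits. Overshooting and stalling are therefore both open conditions.

*Step 4: comparison.* Take distinct admissible pairs with $U_2\ge U_1$ and $P_2\ge P_1$. We show that *if orbit 1 arrives or overshoots, orbit 2 overshoots.*

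Orbit 2 cannot stall at $V_a\ge U_1$. That would require $G(V_a)\ge P_1\ge G(U_1)$ with $U_1\le V_a<1$, forcing $P_1=G(U_1)$ and $U_1<1$, which is not admissible. At $V=U_1$,

$$\Gamma(U_1,\eta_2)\le\Lambda_2\le\Lambda_1=\Gamma(U_1,\eta_1),$$

and at least one inequality is strict, so $\eta_2<\eta_1$. At any point of contact we would have $f_2<f_1$, so there is no first contact as $V$ decreases. Orbit 2 thus stays below orbit 1 while $H_1>1$, and cannot stall first.

Nor can both orbits arrive. Near $J$, Eq. (10) gives $V\simeq U^2(1-\eta)^2/(2\Lambda)$, which would put orbit 2 above orbit 1.

*Step 5: existence and uniqueness.* Fix $U$ and take $P$ large. For $V\ge U/2$, the bound $\Gamma<\Lambda$ makes $\eta$ small. For $V\le U/2$, as long as $H\ge2$, Eq. (10) lets $\eta^2$ gain at most $4\Lambda/(3U)$. Thus $\eta$ stays small, $H$ stays above 2, and the orbit overshoots.

If $U\le1$ and $P$ is slightly above $G(U)$, the equation $G(V)=P$ has a root just below $U$. This equilibrium lies on the center curve and blocks the tip orbit, which stalls. Two disjoint nonempty open sets cannot cover an interval, so some intermediate pressure $P(U)$ gives a finger. It is unique by Step 4.

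Next move along $P=G(U)$ with $U>1$, where $U$ and $P$ increase together. For $U$ near 1, the same blocking makes the orbit stall. Once $G(U)>P(1)$, it overshoots by Step 4. Hence it arrives at exactly one speed $U_*>1$, and stalls below it.

For $1<U<U_*$, raising $P$ from $G(U)$ now gives exactly one finger. For $U\ge U_*$, every $P>G(U)$ overshoots, by comparison with $(U_*,P_*)$. Step 4 shows that $P(U)$ is strictly decreasing, and openness makes it continuous on $(0,U_*]$. Finally, $P>G(U)\to\infty$ as $U\to0$. This proves (a).

*Step 6: the width.* The width

$$W=2\int_0^{\pi/2}\frac{\cos\alpha}{\kappa}\,d\alpha$$

is finite and continuous for $U<U_*$, since the tip is a saddle and $J$ is a regular point of (8). In the variables $V/U$, $\Lambda/U$ and $Ut$, the system remains smooth at $U=0$. The arguments for $U<1$ apply there too and give a finite limiting width. Hence $Q\to0$ as $U\to0$.

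Near $(U_*,P_*)$, continue the center curve until $\eta=1$, extending $\tau$ smoothly to small negative arguments. Let $m(U,P)$ be the value of $V$ there. This function is smooth, and arrival means $m=0$.

By the ordering in Step 4, $\partial_UV\le0$ and $\partial_PV\le0$ at an intermediate value of $\eta$. Since $1/f$ increases strictly with $U$ and $P$, the variational equations of $dV/d\eta=-1/f$ have negative sources from there on. Thus $m_U<0$ and $m_P<0$. By the implicit function theorem, $P(U)$ continues smoothly through $U_*$ with $P'<0$, and

$$\kappa_0=\frac{G'+|P'|}{T}\,(U_*-U)+O\big((U_*-U)^2\big).$$

Inserting (9) into the integral for $W$ gives

$$W=\frac{\pi}{\sqrt{a\kappa_0}}+O(1).$$

Along the family, $\partial_U\kappa=\kappa_0'+O(\alpha^2)$ with $\kappa_0'<0$. So $dW/dU$ is a positive multiple of $\kappa_0^{-3/2}$, up to $O(\kappa_0^{-1/2})$. Therefore $Q$ increases strictly to infinity near $U_*$ and is bounded elsewhere, which proves (b).

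At $U_*$ we have $a=1/(2L)$ and $T=U_*LG'$, and eliminating $\kappa_0$ gives (6). Integrating (9) gives $\alpha\simeq(2\pi L/W)\tan(\pi y/W)$, and $dx/dy=-\tan\alpha$ then gives (7). ∎

### C. Linear geometry – evanescent and wavy fingers

Below the threshold pressure, the model has exact narrowing solutions. Let $G(1)<P<P_*$, and let $V_f\in(1,U_*)$ solve $G(V_f)=P$. For $U>V_f$, the straight front of speed $V_f$ is a saddle of (8). Step 3 applies to the branch of its unstable manifold that enters $H>1$.

As $U\downarrow V_f$, this branch approaches the flat tip orbit along the center curve, so it stalls. As $U\to\infty$, it approaches the line $\eta=1/\tau(V_f)$, so it overshoots. It therefore arrives at $J$ for some $U>V_f$. The result is a shoulder joining a straight front to a wall that leans inward by the angle $\arccos(V_f/U)$. This is the edge of a wide evanescent finger.

The rest of this subsection is a formal expansion for $W\gg1$, and is not a proof. It assumes that the shoulders are stable on their own $O(1)$ time scale and follow slow pressure changes quasi-steadily. All coefficients are evaluated at $U_*$.

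Between the shoulders, the front $x=X(y,t)$ has small slope and $h$ is close to its stationary value. Using $V\simeq X_t(1-X_y^2/2)$ and $\kappa\simeq-X_{yy}$ in (2), we find

$$X_t=U_*+\frac{P-P_*}{G'}+\nu X_{yy}+\frac{U_*}{2}X_y^2,\qquad \nu=U_*L. \tag{11}$$

Each shoulder, at $y=\pm w(t)$, moves along its own wall at the speed fixed by $m=0$. Its axial position therefore obeys

$$\dot X_s=U_*-\frac{P-P_*}{|P'|}-\frac{\dot w^2}{2U_*}.$$

On its inner flank $\kappa\simeq a\alpha^2$, so $X-X_s\simeq2L\ln(w-|y|)$, up to a constant absorbed in $X_s$. The Cole–Hopf substitution $X=X_s+2L\ln Z$ gives

$$Z_t=\nu Z_{yy}+\Big[\beta(P-P_*)+\frac{\dot w^2}{4\nu}\Big]Z,\qquad Z=0,\ \ |Z_y|=1\ \text{ at }y=\pm w, \tag{12}$$

where $\beta=\chi/(2LG')$. The steady solution is $Z=q^{-1}\cos qy$, with $q=\pi/W$ and $\beta(P-P_*)=\nu q^2$. It reproduces (6) and (7).

A symmetric perturbation proportional to $e^{\sigma t}$ has the form

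$$\delta Z=\frac{\beta\,\delta P}{\sigma q}\cos qy+B\cos ky,\qquad k^2=q^2-\frac{\sigma}{\nu}.$$

The conditions $\delta Z=\delta w$ and $\delta Z_y=0$ at $y=W/2$ give

$$\beta\,\delta P=-\sigma k\tan(kW/2)\,\delta w. \tag{13}$$

At fixed pressure, the root $k=0$ grows at the rate $\nu\pi^2/W^2$. Wide fingers fed by a common reservoir therefore compete, and the narrower ones shrink.

Now let one finger be fed at constant $Q$ through tubing of compliance $C$, so that $C\dot P=Q-\int V\,d\ell$. Up to relative corrections of order $|\sigma|\ln W$, this gives

$$(C\sigma+W/G')\,\delta P+2U_*\,\delta w=0 .$$

We combine this with (13), taking $C\ll W^3$. The roots with $|\sigma|=O(W^{-2})$ lie near the poles $kW=3\pi,5\pi,\dots$ and are damped. For larger $|\sigma|$ off the negative axis, $k\tan(kW/2)\to-\sqrt{\sigma/\nu}$, and

$$(1+cz)\,z^{3/2}=-1,\qquad z=\frac{\sigma}{\sigma_0},\qquad \sigma_0=U_*\Big(\frac{\chi^2}{LW^2}\Big)^{1/3},\qquad c=\frac{CG'\sigma_0}{W}. \tag{14}$$

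For $c=0$, the roots $z=e^{\pm2\pi i/3}$ are damped. For large $c$, the roots $z\simeq c^{-2/5}e^{\pm2\pi i/5}$ grow. A crossing at $z=i\omega$ requires $c\omega=1$ and $\sqrt2\,\omega^{3/2}=1$, so it occurs only at $c=2^{1/3}$.

The steady finger is thus stable to these perturbations below a critical compliance $C_H$, and oscillates above it. The wavelength $\lambda$ left on the walls at onset, and the threshold itself, are

$$\lambda=2\pi\Big(\frac{2LW^2}{\chi^2}\Big)^{1/3},\qquad C_H=\frac{W\lambda}{2\pi U_*G'}. \tag{15}$$

## IV. DISCUSSION AND CONCLUSIONS

The width selection inferred from experiment in Ref. [5] is a theorem for this model. The tip must be stretched as fast as it thickens, and the membrane must become just strong enough to hold the pressure at the point where it turns parallel to the motion. These two conditions leave a single finger at each pressure above $P_*$. They replace both the sidewalls of the Saffman–Taylor problem and the minimum-pressure hypothesis of Ref. [14].

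The model accounts qualitatively for several observations:

- the circular front is stable at high speed, and its critical radius increases with flow rate;
- the instability occurs for either arrangement of the fluids;
- fingers have straight tips and fixed sides, and can narrow or oscillate.

The oscillation comes from coupling a compliant feed to a resistance that falls with flow rate, a mechanism known in models of cooling magma [19]. It is akin to the stick-slip [20] that Podgorski *et al.* suggested as a cause.

The results can be tested without knowing $D$ or $\tau(0)$. In dimensional terms, wide fingers should move at the speed $U_*b\gamma_c/2$, independent of $Q$ and proportional to the gap. Their tips should follow Eq. (7), and their pressure should fall as $Q$ rises. Adding compliance to the feed should make a steady finger wavy, with $\lambda\propto W^{2/3}$.

We do not claim quantitative agreement with Ref. [5], and two points are at odds with it. First, at fixed compliance, Eq. (15) makes the narrower fingers wavy, whereas waviness was seen above the steady range of flow rates. Second, the model has $U_*>V_{\rm on}$. The onset reported near 20 s at 150 ml/h corresponds to about 0.5 mm/s, and a finger carrying 2 ml/h would be this fast only if it were under 2 mm wide, less than its 3 mm launching channel. Gel elasticity, fracture and the viscosity of the solutions are all absent from our finger solutions, and may be responsible.

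Within the model, uniqueness at a given flow rate is proved only for large $Q$, and the stability of the shoulders remains open. Since Eqs. (1) use nothing specific to micelles, the same selection may operate at other confined fronts that grow a yielding skin.
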